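\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\TZ}{C^{\mathrm{TZ}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}

\title[Sums of matrices and sums of moduli]
{Sums of matrices and sums of moduli for $1<p<2$:\\
exact constants, non-attainment and sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_p(m,n)$ be the best constant in
$\|\sum_{k=1}^mA_k\|_p\le c\,\|\sum_{k=1}^m|A_k|\|_p$ for $n\times n$
matrices, and let $c_p(m)=\sup_nc_p(m,n)$. The formula for $c_p(m)$
conjectured by Tang and Zhang is known to hold for $p\ge2$ and to fail for
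$1<p<2$. For every $1<p<2$ we determine $c_p(m,n)$ for all $n\le m$, and the
best constant for rank-one summands in all dimensions. We prove that
$c_p(m,n)$ is strictly increasing in $n$, so that no family of matrices
attains $c_p(m)$. We reduce $c_p(m)$ exactly to a problem about two positive
matrices and deduce that $c_p(m)^2=4^{-1/p}(m^{1-1/p}+1)+o(1)$ as
$m\to\infty$. Finally, we prove that $2c_p(m)^2\le1+c_{p/(2-p)}(m)$. This
determines $c_p(m)$ up to a factor $1+O(1/\log m)$ uniformly in $p$, and shows
that $c_p(m)-1$ has order $(p-1)^2$ as $p\downarrow1$.
\end{abstract}

\maketitle

\section{Introduction}

Write $|A|=(A^*A)^{1/2}$, and let $\|\cdot\|_p$ be the Schatten norm. For
$m\ge2$ put
\[
 c_p(m,n)=\max\frac{\|A_1+\dots+A_m\|_p}{\bigl\||A_1|+\dots+|A_m|\bigr\|_p},
 \qquad c_p(m)=\sup_{n\ge1}c_p(m,n).
\]
The maximum is over $A_k\in\M_n(\C)$, not all zero, and exists by compactness.
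The problem of finding these constants goes back to Lee \cite{Lee} for $m=2$.

\subsection*{Known results}
Tang and Zhang \cite{TZ} found $c_p(m)$ for $p=1,2,\infty$ and proved
\begin{equation}\label{eq:old}
 \TZ_{p,m}:=\max_{x>0}\frac{\sqrt{x(x+m-1)}}{(x^p+m-1)^{1/p}}
 \ \le\ c_p(m)\ \le\ m^{\frac12-\frac1{2p}}\qquad(1<p<\infty).
\end{equation}
The maximum is attained at the root $x>1$ of $x^p=2x+m-1$. They conjectured
that $c_p(m)=\TZ_{p,m}$. T.~Zhang \cite{Zhang} found $c_p(m,n)$ for
$p=1,2,\infty$, and replaced $m$ by $\min\{m,n\}$ in the upper bound for
$c_p(m,n)$.

Zeng, Liu and Ratnavelu \cite{ZLR} disproved the conjecture for $p=3/2$,
$m=2$. They proved it for rank-one summands when $p\ge2$, and in full for
$p=4$, $m=2$. Qiu \cite{Qiu} proved $c_p(m)=\TZ_{p,m}$ for all $p\ge2$ and
all $m$, and disproved it for $m=2$ and all $1<p<2$. According to \cite{Li},
Pang extended the disproof to every $m\ge2$. Qiu also gave a numerical
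$3\times3$ example at $p=6/5$, $m=2$, that beats his rank-one examples. He
suggested that the constant may grow with the dimension and may not be
attained.

The range $1<p<2$ is posed as an open problem in \cite{Qiu} and \cite{Li}. To
our knowledge, no value of $c_p(m,n)$ with $n\ge2$ was known in this range,
and the best upper bound stated for $c_p(m)$ was the one in \eqref{eq:old}.

\subsection*{New results}
Unless stated otherwise, $1<p<2$ and $m\ge2$. We use the notation
\[
 z=1-\frac1p,\qquad r=\frac p{2-p},\qquad \nu=m-1 .
\]
Thus $0<z<\frac12$, $r>p$, and $\frac1r=\frac2p-1=1-2z$. For $d\ge1$ define
\[
 K_p(d)=\max_{x\ge1}
 \frac{(x+d-1)^{1/2}\,(x^r+d-1)^{1/(2r)}}{(x^p+d-1)^{1/p}} .
\]

\begin{theorem}\label{thm:main}
\textup{(a)} If $n\le m$, then $c_p(m,n)=K_p(n)$. For all $m$ and $n$, the
best constant for summands of rank at most one is $K_p(\min\{m,n\})$.

\textup{(b)} For every $n\ge1$, we have $c_p(m,n)<c_p(m,n+1)$. Hence
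\[
 \TZ_{p,m}<K_p(m)=c_p(m,m)<c_p(m,m+1)<c_p(m,m+2)<\dots<c_p(m).
\]
\end{theorem}

So the Tang--Zhang conjecture cannot be repaired by choosing a better family
of matrices: every family, of any size, is beaten in the next dimension.
Nevertheless $c_p(m)$ has an exact description in which $m$ is only a scalar
parameter. Write $X_\pm\ge0$ for the positive and negative parts of a
Hermitian matrix $X$.

\begin{theorem}\label{thm:two}
With $G\ne0$ and $L$ ranging over positive semidefinite matrices of any common
size,
\[
 c_p(m)=\sup\left\{\frac{\|L^{1/2}G^{1/2}\|_p}{\|G\|_p}\ :\
 \|(L-G)_+\|_p\le(m-1)^{1-1/p}\,\|(L-G)_-\|_p\right\}.
\]
\end{theorem}

From this we obtain two terms of the asymptotic expansion in $m$.

\begin{theorem}\label{thm:asym}
Let $\delta=\min\{p-1,2-p\}$. For fixed $p$, as $m\to\infty$,
\[
 c_p(m)^2=(\TZ_{p,m})^2+O(m^{-z\delta})
 =4^{-1/p}\bigl(m^{1-1/p}+1\bigr)+O(m^{-z\delta}).
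\]
\end{theorem}

Thus the upper bound in \eqref{eq:old} is asymptotically too large by exactly
the factor $2^{1/p}$. Our last theorem gives bounds for all $p$ and $m$.

\begin{theorem}\label{thm:double}
We have
\begin{equation}\label{eq:double}
 2\,c_p(m)^2\le1+c_{p/(2-p)}(m),
\end{equation}
and
\begin{equation}\label{eq:cosh}
 \cosh\bigl(z\log\sqrt m\bigr)\le K_p(m)<c_p(m)
 \le\cosh\bigl(z\log(2+2\sqrt m)\bigr).
\end{equation}
In particular, for fixed $m$, $c_p(m)-1$ has exact order $(p-1)^2$ as
$p\downarrow1$. For $m\ge3$ and all $1<p<2$,
\begin{equation}\label{eq:uniform}
 1<\frac{c_p(m)}{K_p(m)}\le
 \Bigl(\frac{\sqrt m+1}{\sqrt m-1}\Bigr)^{1/4}e^{1/\log(m-1)} .
\end{equation}
\end{theorem}

In the case treated in \cite{ZLR}, inequality \eqref{eq:double} and Qiu's
value $c_3(2)=1.18525\ldots$ give
\[
 1.0364<K_{3/2}(2)<c_{3/2}(2)<1.0453,
\]
whereas the upper bound in \eqref{eq:old} is $1.1224\ldots$. The proofs of the
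four theorems do not use Qiu's theorem. We do not obtain a closed formula for
$c_p(m)$ at fixed $m$, or for $c_p(m,n)$ with $n>m$.

\section{Preliminaries}

We use H\"older's inequality, duality and interpolation for Schatten norms,
and standard facts from \cite{Bhatia}. For $G,L\ge0$ and $1\le s<\infty$ put
\[
 F_s(G,L)=\|L^{1/2}G^{1/2}\|_s
 =\bigl(\Tr(G^{1/2}LG^{1/2})^{s/2}\bigr)^{1/s}.
\]
This function is continuous, symmetric and increasing in each argument. By
polar decomposition, $F_s(aa^*,bb^*)=\|b^*a\|_s$. Since
$\frac1p=\frac12+\frac1{2r}$, H\"older's inequality applied to
$(L^{1/2}Z^{1/2})(Z^{-1/2}G^{1/2})$ gives
\begin{equation}\label{eq:holder}
 F_p(G,L)^2\le\Tr(LZ)\,\|Z^{-1/2}GZ^{-1/2}\|_r\qquad(Z>0).
\end{equation}

An \emph{$m$-pinching} is a map $\E(X)=\sum_{k=1}^mE_kXE_k$, where the $E_k$
are orthogonal projections, possibly zero, with sum $I$. Writing
$M=\sum_kM^{1/2}E_kM^{1/2}$ shows that
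\begin{equation}\label{eq:blocks}
 \|M\|_s\le\sum_k\|E_kME_k\|_s\le m^{1-1/s}\|\E(M)\|_s\qquad(M\ge0).
\end{equation}

Let $T_{\rm d}$ and $T_{\rm o}$ be the diagonal and off-diagonal parts of a
$2\times2$ block matrix $T$. The matrices $T_{\rm d}\pm T_{\rm o}$ are
unitarily equivalent. So the Ball--Carlen--Lieb inequalities
\cite[Theorem~1]{BCL} and the Clarkson--McCarthy inequality \cite{McC} give
\begin{align}
 \|T\|_s^2&\ge\|T_{\rm d}\|_s^2+(s-1)\|T_{\rm o}\|_s^2&&(1<s\le2),
 \label{eq:bcl1}\\
 \|T\|_s^2&\le\|T_{\rm d}\|_s^2+(s-1)\|T_{\rm o}\|_s^2&&(2\le s<\infty),
 \label{eq:bcl2}\\
 \|T\|_s^s&\le\|T_{\rm d}\|_s^s+\|T_{\rm o}\|_s^s&&(1<s\le2).
 \label{eq:mcc}
\end{align}

The following lemma is a block version of the Gram matrix reduction used in
\cite{ZLR} for rank-one summands.

\begin{lemma}\label{lem:gram}
For $1\le s<\infty$, $c_s(m)$ is the supremum of $F_s(G,L)/\|G\|_s$ over all
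$m$-pinchings $\E$ and all nonzero $G,L\ge0$ with $\E(G)=\E(L)$. One may
restrict to $G,L>0$.
\end{lemma}

\begin{proof}
Write $A_k=U_k|A_k|$ with $U_k$ unitary. Let $a$ and $b$ be the block columns
with blocks $|A_k|^{1/2}$ and $|A_k|^{1/2}U_k^*$, respectively. Then
\begin{equation}\label{eq:ab}
 b^*a=\sum_kA_k,\qquad a^*a=\sum_k|A_k|.
\end{equation}
The matrices $G=aa^*$ and $L=bb^*$ have the same diagonal blocks, and they
give the same ratio as the family $(A_k)$.

Conversely, suppose $\E(G)=\E(L)$. Put $a_k=E_kG^{1/2}$ and $b_k=E_kL^{1/2}$.
Then $a_ka_k^*=b_kb_k^*$, so $b_k=a_kU_k^*$ for a unitary $U_k$. The matrices
$A_k=b_k^*a_k=U_ka_k^*a_k$ satisfy
\[
 \sum_kA_k=L^{1/2}G^{1/2},\qquad \sum_k|A_k|=G,\qquad \rank A_k\le\rank E_k.
\]
For the last assertion, add $\varepsilon I$ to both $G$ and $L$.
\end{proof}

\section{Exact constants: proof of Theorem \ref{thm:main}(a)}

\begin{lemma}\label{lem:scalar}
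The maximum of $\Phi(x)=\|x\|_1\|x\|_r/\|x\|_p^2$ over nonzero
$x\in[0,\infty)^d$ is $K_p(d)^2$. It exceeds $1$ when $d\ge2$.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial, so let $d\ge2$. On constant vectors $\Phi=1$. By
the equality case of H\"older's inequality, $\Phi>1$ on nonconstant positive
vectors.

Let $x$ be a maximizer, put $s_\alpha=\sum_ix_i^\alpha$, and define
\[
 \psi(t)=\frac t{s_1}+\frac{t^r}{rs_r}-\frac{2t^p}{ps_p}.
\]
Then $\partial_i\log\Phi(x)=\psi'(x_i)$. Since $\psi'(0)>0$, no $x_i$
vanishes, and so every $x_i$ is a zero of $\psi'$. Now $\psi'(t)$ is a
strictly convex function of $t^{p-1}$, and $x$ is not constant. Hence the
$x_i$ take exactly two values $t_1<t_2$, and $\psi''(t_2)>0$.

Suppose that two coordinates equal $t_2$, and replace them by
$t_2\pm\varepsilon$. The three power sums change by $O(\varepsilon^2)$, so
$\log\Phi$ changes by $\psi''(t_2)\varepsilon^2+o(\varepsilon^2)>0$. This
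contradicts maximality. Up to order and scale, therefore,
$x=(t,1,\dots,1)$ with $t>1$.
\end{proof}

Let $P=\sum_k|A_k|$ have rank at most $d$. By \eqref{eq:ab} and
Lemma~\ref{lem:scalar},
\[
 \Bigl\|\sum_kA_k\Bigr\|_p^2\le\|b\|_2^2\,\|a\|_{2r}^2
 =\|P\|_1\|P\|_r\le K_p(d)^2\|P\|_p^2 .
\]
(For $p\ge2$, the analogous estimate with $r=\infty$ is used in
\cite{ZLR,Qiu}.) In both situations of Theorem~\ref{thm:main}(a) we may take
$d=\min\{m,n\}$. This proves the upper bounds.

For sharpness, let $x\in(0,\infty)^d$ maximize $\Phi$, and put
$y_i=x_i^rs_1/s_r$. Let $\Omega$ be the unitary $d\times d$ Fourier matrix.
Every diagonal entry of $G=\Omega\diag(x)\Omega^*$ and of
$L=\Omega\diag(y)\Omega^*$ equals $s_1/d$. Since $(1+r)p/2=r$,
\[
 F_p(G,L)^2=\Bigl(\sum_i(x_iy_i)^{p/2}\Bigr)^{2/p}=s_1s_r^{1/r}
 =K_p(d)^2\|G\|_p^2 .
\]
The proof of Lemma~\ref{lem:gram}, with the coordinate projections, produces
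$d$ rank-one matrices in $\M_d$ with ratio $K_p(d)$. Pad them with zero rows,
zero columns and zero summands. \qed

\section{Strict growth: proof of Theorem \ref{thm:main}(b)}

The inequality $\TZ_{p,m}<K_p(m)$ follows from $x<(x^r+m-1)^{1/r}$. Padding
with zeros gives $c_p(m,n)\le c_p(m,n+1)$. Suppose that these two constants
have a common value $c$. Then $c\ge c_p(m,2)=K_p(2)>1$.

Pad an extremal family in $\M_n$ with zeros. We obtain an extremal family
$A_1,\dots,A_m$ in $\M_{n+1}$ and a unit vector $e$ with $A_ke=A_k^*e=0$ for
all $k$. Put
\[
 P_k=|A_k|,\qquad P=\sum_kP_k,\qquad S=\sum_kA_k,
\]
and normalize so that $\|P\|_p=1$ and $\|S\|_p=c$.

\smallskip\noindent\emph{Step 1: $\rank S=\rank P$.}
We have $\ker P=\bigcap_k\ker A_k\subseteq\ker S$. Suppose that a unit vector
$v\in\ker S$ has $A_kv\ne0$ for some $k$. Put $w=A_kv/\|A_kv\|$, and multiply
$A_k$ on the left by the unitary $\exp\bigl(t(ew^*-we^*)\bigr)$, where $t>0$.
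This does not change $P$. Since $e^*A_k=0$, the sum becomes
\[
 S_t=S+t\,ew^*A_k+O(t^2).
\]
The average of $S_t$ and $(I-2ee^*)S_t(I-2vv^*)$ is
$(I-ee^*)S_t(I-vv^*)+ee^*S_tvv^*$. Using $e^*S=0$ and $Sv=0$, we get
\[
 \|S_t\|_p^p\ge\|(I-ee^*)S_t(I-vv^*)\|_p^p+|e^*S_tv|^p
 =c^p+t^p\|A_kv\|^p+O(t^2).
\]
Because $p<2$, this exceeds $c^p$ for small $t$, a contradiction. Thus
$\ker S=\ker P$.

\smallskip\noindent\emph{Step 2: first-order conditions.}
Write $S=V|S|$ and put $Y=c^{1-p}V|S|^{p-1}$. Then $\|Y\|_{p/(p-1)}=1$ and
$\Tr(Y^*S)=c$. Also $Y$ has the same kernel and range as $S$.

Fix $k$, and let $U$ be \emph{any} unitary with $A_k=UP_k$. We claim that
\begin{equation}\label{eq:kkt}
 D:=cP^{p-1}-\tfrac12(Y^*U+U^*Y)\quad\text{satisfies}\quad
 D\ge0,\quad DP_k=0 .
\end{equation}
Let $H$ be Hermitian, with $P_k+tH\ge0$ for small $t>0$. Replacing $A_k$ by
$U(P_k+tH)$ gives
\[
 c+t\re\Tr(Y^*UH)\le\|S+tUH\|_p\le c\|P+tH\|_p
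 =c+tc\Tr(P^{p-1}H)+o(t).
\]
Hence $\Tr(DH)\ge0$. Taking arbitrary $H\ge0$ gives $D\ge0$. Taking $H=-P_k$
then gives $\Tr(DP_k)=0$, and so $DP_k=0$.

\smallskip\noindent\emph{Step 3: $\rank A_k\ge\rank S$.}
Let $w\in\ker A_k^*$ be a unit vector. The polar partial isometry of $A_k$ can
be completed by any unitary map from $\ker A_k$ onto $\ker A_k^*$. So we may
choose $U$ with $Ue=w$. Since $Pe=Ye=0$, we have $De=-\frac12Y^*w$ and
$e^*De=0$. As $D\ge0$, it follows that $De=0$. Therefore
$\ker A_k^*\subseteq\ker Y^*=\ker S^*$, which proves the rank inequality.

\smallskip
By Steps 1 and 3, $\rank P_k\ge\rank P$. Since $0\le P_k\le P$, these two
matrices have the same range. Now \eqref{eq:kkt} gives $DP=0$. Taking the
trace, we find
\[
 c=\re\Tr(Y^*UP)\le\|Y\|_{p/(p-1)}\|P\|_p=1 .
\]
This contradicts $c>1$. \qed

\section{The two-matrix formula: proof of Theorem \ref{thm:two}}

\subsection*{The constant is at most the supremum}
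By Lemma~\ref{lem:gram}, it suffices to show that a Hermitian $X$ with
$\E(X)=0$ satisfies
\begin{equation}\label{eq:energy}
 \|X_+\|_p\le\nu^z\|X_-\|_p .
\end{equation}
This is the matrix form of the $p$-energy bound for the chromatic number due
to Elphick, Tang and Zhang \cite{ETZ}. We include a proof by a Hoffman-type
compression argument.

Let $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$ be the
eigenvalues of $X_+$ and $X_-$, continued by zeros. For $j\le\rank X_+$, let
$V$ be spanned by orthonormal eigenvectors for $\alpha_1,\dots,\alpha_j$. The
space $V'=\bigoplus_kE_kV$ contains $V$, and $\dim(V'\ominus V)\le\nu j$. The
projection onto $V'$ is fixed by $\E$, so the compression of $X$ to $V'$ has
trace zero. Hence
\[
 \alpha_1+\dots+\alpha_j\le\beta_1+\dots+\beta_{\nu j}.
\]
This inequality then holds for all larger $j$ as well. Thus $(\alpha_j)$ is
weakly majorized by the sequence
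$(\beta_{\nu(j-1)+1}+\dots+\beta_{\nu j})_j$. By H\"older's inequality,
$\sum\alpha_j^p\le\nu^{p-1}\sum\beta_j^p$, which is \eqref{eq:energy}.

\subsection*{The constant is at least the supremum}
Let $G,L\in\M_d$ be admissible. Put $X=L-G$, $a=\|X_+\|_p$ and $b=\|X_-\|_p$,
so that $a\le\nu^zb$. If $b=0$, then $L=G$ and the ratio is $1$. Assume $b>0$.

We tensor with a matrix that removes all information about the spectra of
$X_\pm$ except their norms, up to a bounded error. The idea comes from the
embezzling states of van Dam and Hayden \cite{vDH}. For large $N$ let
\[
 T=\diag(1,2^{-1/p},\dots,N^{-1/p}).
\]
Now let $(\alpha_j)$ and $(\beta_j)$ be the decreasing eigenvalue sequences of
$X_+\otimes T$ and $X_-\otimes T$. If $B\ge0$ has eigenvalues
$x_1,\dots,x_d$, then for $t>0$ the number of eigenvalues of $B\otimes T$ in
$[t,\infty)$ is
\[
 \sum_{i=1}^d\min\bigl\{N,\lfloor(x_i/t)^p\rfloor\bigr\}.
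\]
This is at most $(\|B\|_p/t)^p$. It is at least $(\|B\|_p/t)^p-d$ if
$(\|B\|_p/t)^p\le N$. Therefore
\[
 \alpha_j\le a\,j^{-1/p}\quad(j\ge1),\qquad
 \beta_j\ge b\,(j+d)^{-1/p}\quad(1\le j\le N-d).
\]
For $1\le j\le J:=\lfloor(N-d)/\nu\rfloor$ it follows that
\begin{equation}\label{eq:match}
 \sum_{i=\nu(j-1)+1}^{\nu j}\beta_i\ge\nu b\,(\nu j+d)^{-1/p}
 \ge\nu^zb\,(j+d)^{-1/p}\ge\alpha_{j+d}.
\end{equation}

Fix an orthonormal eigenbasis of $X\otimes T$. For each $j\le J$ with
$\alpha_{j+d}>0$, form a group of $m$ basis vectors: the one for
$\alpha_{j+d}$, and the $\nu$ vectors for the eigenvalues $-\beta_i$ in
\eqref{eq:match}. These groups are disjoint. Define $X'$, diagonal in this
basis, as follows. On each group, keep the positive eigenvalue and multiply
the negative ones by a common factor so that the sum is zero. By
\eqref{eq:match}, the factor lies in $(0,1]$. Outside the groups, set $X'=0$.

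Let $R$ be the part of $X_+\otimes T$ outside the groups. Then
$X'+R\ge X\otimes T$, and
\[
 \|R\|_p^p\le a^p\Bigl(\sum_{j\le d}\frac1j+\sum_{J+d<j\le dN}\frac1j\Bigr)
 =O(1)\qquad(N\to\infty).
\]
In each group, pass to the Fourier-transformed basis. In that basis the
corresponding block of $X'$ has zero diagonal. Assign the $k$th new vector of
each group to $E_k$, and assign all ungrouped vectors to $E_1$. The resulting
$m$-pinching satisfies $\E(X')=0$.

Put $G'=G\otimes T+R$ and $L'=G'+X'$. Then $G'\ge G\otimes T$,
$L'\ge L\otimes T$ and $\E(G')=\E(L')$. By Lemma~\ref{lem:gram} and the
monotonicity of $F_p$,
\[
 c_p(m)\ge\frac{F_p(G',L')}{\|G'\|_p}
 \ge\frac{F_p(G,L)\,\|T\|_p}{\|G\|_p\|T\|_p+\|R\|_p}.
\]
Since $\|T\|_p\to\infty$ as $N\to\infty$, the theorem follows. \qed

\section{Asymptotics: proof of Theorem \ref{thm:asym}}

In this section implied constants depend only on $p$, and $m$ is large in
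terms of $p$. Put $\kappa=\nu^z$ and $\tau=(\TZ_{p,m})^2$. The substitution
$(u,v)=(x,\nu^{1/p})/(x^p+\nu)^{1/p}$ in \eqref{eq:old} gives
\[
 \tau=\max\{u(u+\kappa v):u,v\ge0,\ u^p+v^p=1\}\ge\kappa/4 .
\]
On this arc, $uv$ has a unique, nondegenerate maximum at $u=v=2^{-1/p}$. Hence
\[
 \tau=4^{-1/p}(\kappa+1)+O(\kappa^{-1})=4^{-1/p}(m^z+1)+O(m^{-z}).
\]
Since $c_p(m)^2>\tau$, it remains to prove
$c_p(m)^2\le\tau+O(\kappa^{-\delta})$.

Let $(G,L)$ be admissible in Theorem~\ref{thm:two}, and put $X=L-G$. Adding
$\varepsilon I$ to both matrices does not change $X$. So we may assume that
$G>0$, $\|G\|_p=1$ and $F_p(G,L)^2\ge\tau>1$. Then $X_+\ne0$, since $L\le G$
would give $F_p(G,L)\le1$. By admissibility, $X_-\ne0$ too. With respect to
the range of $X_+$ and its orthogonal complement, write
\[
 G=\begin{pmatrix}G_+&W\\W^*&G_-\end{pmatrix},\qquad
 L=\begin{pmatrix}G_++X_+&W\\W^*&G_--X_-\end{pmatrix}.
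\]
Put $g_\pm=\|G_\pm\|_p$, $x_\pm=\|X_\pm\|_p$ and
$g=(g_+^p+g_-^p)^{1/p}\le1$. We apply \eqref{eq:holder} with
\[
 Z=(G_+/g_+)^{p-1}\oplus\frac\kappa p\,(G_-/g_-)^{p-1}.
\]

Since $0\le X_-\le G_-$ and $t^{p-1}$ is operator monotone,
\[
 \Tr\bigl((G_--X_-)G_-^{p-1}\bigr)\le g_-^p-x_-^p\le p\,g_-^{p-1}(g_--x_-).
\]
Together with H\"older's inequality and $x_+\le\kappa x_-$, this gives
\[
 \Tr(LZ)\le g_++x_++\kappa(g_--x_-)\le g_++\kappa g_- .
\]
Thus, with $M=Z^{-1/2}GZ^{-1/2}$,
\begin{equation}\label{eq:FM}
 F_p(G,L)^2\le(g_++\kappa g_-)\,\|M\|_r .
\end{equation}

Because $(2-p)r=p$, the diagonal blocks of $M$ have $r$-norms $g_+$ and
$pg_-/\kappa$. By \eqref{eq:blocks},
\[
 \tau\le F_p(G,L)^2\le(g_++\kappa g_-)(g_++pg_-/\kappa)
 \le g_+(g_++\kappa g_-)+4\le\tau g^2+4 .
\]
This has two consequences. First, $g_+\ge(\tau-4)/(1+\kappa)\ge1/5$ for large
$m$. Second, $1-g^2\le16/\kappa$, so \eqref{eq:bcl1} yields
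$\|W\|_p=O(\kappa^{-1/2})$.

We use these facts to improve the estimate of $\|M\|_r$. The matrix
$C=G_+^{-1/2}WG_-^{-1/2}$ is a contraction, and the upper right block of $M$
is
\[
 (p/\kappa)^{1/2}(g_+g_-)^{(p-1)/2}\;G_+^{(2-p)/2}\,C\,G_-^{(2-p)/2}.
\]
The analytic function $\zeta\mapsto G_+^{\zeta/2}CG_-^{\zeta/2}$ has operator
norm at most $1$ on $\re\zeta=0$, and $p$-norm $\|W\|_p$ on $\re\zeta=1$. By
interpolation, its $r$-norm at $\zeta=2-p$ is at most $\|W\|_p^{2-p}$. Hence
\[
 \|M_{\rm o}\|_r=O(\kappa^{-(3-p)/2}),\qquad
 \tfrac15\le\|M_{\rm d}\|_r=g_++O(\kappa^{-r}).
\]
If $r\ge2$, use \eqref{eq:bcl2} and $\|M_{\rm o}\|_r^2=O(\kappa^{-(3-p)})$.
If $r<2$, use \eqref{eq:mcc} and $\|M_{\rm o}\|_r^r=O(\kappa^{-(r+p)/2})$.
Each of $r$, $3-p$ and $(r+p)/2$ is at least $1+\delta$. In both cases,
therefore, $\|M\|_r\le g_++O(\kappa^{-1-\delta})$. Substituting in
\eqref{eq:FM} gives
\[
 F_p(G,L)^2\le g_+(g_++\kappa g_-)+O(\kappa^{-\delta})
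 \le\tau+O(\kappa^{-\delta}).
\]
Theorem~\ref{thm:two} completes the proof. \qed

\section{Uniform bounds: proof of Theorem \ref{thm:double}}

\subsection*{Proof of \eqref{eq:double}}
Let $G,L>0$ satisfy $\E(G)=\E(L)$ and $\|G\|_p=1$. Put
\[
 \xi=G^{p/2},\qquad H=G^{1-p/2},\qquad\text{so that}\quad
 \|\xi\|_2=\|H^2\|_r=1 .
\]
Let $Z>0$ satisfy $\E(Z)=Z$. Then $\Tr(LZ)=\Tr(GZ)$. The positive matrix
$Z^{-1/2}GZ^{-1/2}$ has the same eigenvalues as $\xi Z^{-1}H$. So
\eqref{eq:holder} and Weyl's majorant theorem give
\begin{equation}\label{eq:weyl}
 F_p(G,L)^2\le\Tr(GZ)\,\|\xi Z^{-1}H\|_r .
\end{equation}

We choose $Z$ by a fixed-point argument. Fix $\varepsilon>0$, and let
$\mathcal B$ be the closed unit ball of the Schatten norm dual to
$\|\cdot\|_r$. For $Y\in\mathcal B$ put
\[
 A=\E(H^2),\qquad B_Y=\E(HYY^*H),
\]
and define $Z=Z(Y)>0$ by
\[
 Z^2=A^{-1/2}\bigl(A^{1/2}(B_Y+\varepsilon I)A^{1/2}\bigr)^{1/2}A^{-1/2}.
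\]
Then $\E(Z)=Z$ and $Z^2AZ^2=B_Y+\varepsilon I$. Consequently
\begin{equation}\label{eq:balance}
 \Tr(Z^2A)=\Tr\bigl(Z^{-2}(B_Y+\varepsilon I)\bigr)
 =F_1(A,B_Y+\varepsilon I).
\end{equation}
The matrix $T=\xi Z^{-1}H$ is invertible and depends continuously on $Y$. So
$Y\mapsto\|T\|_r^{1-r}|T|^{r-2}T^*$ is a continuous map of $\mathcal B$ into
itself. By Brouwer's theorem it has a fixed point $Y$, and for this $Y$ we
have $\Tr(TY)=\|T\|_r$.

Put $a=ZH$ and $b=Z^{-1}HY$. In the inner product
$\langle a,b\rangle=\Tr(a^*b)$,
\[
 \langle a,\xi\rangle=\Tr(GZ),\qquad\langle\xi,b\rangle=\|T\|_r,\qquad
 |\langle a,b\rangle|=|\Tr(H^2Y)|\le1 .
\]
Also $\|a\|_2^2=\Tr(Z^2A)$ and $\|b\|_2^2=\Tr(Z^{-2}B_Y)$. The map
$b\mapsto2\langle\xi,b\rangle\xi-b$ is an isometry, which gives Buzano's
inequality
\[
 2|\langle a,\xi\rangle\langle\xi,b\rangle|
 \le|\langle a,b\rangle|+\|a\|_2\|b\|_2 .
\]
With \eqref{eq:weyl} and \eqref{eq:balance}, this yields
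$2F_p(G,L)^2\le1+F_1(A,B_Y+\varepsilon I)$. Let $\varepsilon\to0$ along a
sequence for which the fixed points converge. We obtain $Y\in\mathcal B$ with
\[
 2F_p(G,L)^2\le1+F_1(A,B_Y).
\]

Finally, put $P_k=HE_kH\ge0$, so that $\sum_kP_k=H^2$. The $k$th blocks of $A$
and $B_Y$ are $(E_kH)(E_kH)^*$ and $(E_kHY)(E_kHY)^*$. Hence, for suitable
unitaries $U_k$,
\[
 F_1(A,B_Y)=\sum_k\|P_kY\|_1=\Tr\Bigl(\sum_kU_kP_kY\Bigr)
 \le\Bigl\|\sum_kU_kP_k\Bigr\|_r\le c_r(m)\,\|H^2\|_r=c_r(m).
\]
Lemma~\ref{lem:gram} now gives \eqref{eq:double}.

\subsection*{The upper bound in \eqref{eq:cosh}}
We need a starting estimate for exponents at least two.

\begin{lemma}\label{lem:base}
For $2\le s<\infty$, we have $2c_s(m)\le(2+2\sqrt m)^{1-1/s}$.
\end{lemma}

\begin{proof}
Let $q=s/(s-1)\in(1,2]$. Take $G,L>0$ with $\E(G)=\E(L)$, normalized so that
$\|\E(L)\|_s=1$. Then $A=\E(L)^{s-1}$ satisfies
$\|A\|_q=\Tr(GA)=\Tr(LA)=1$. By duality there is $Q\ge0$ with
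$\|Q\|_{s/(s-2)}=1$ (the operator norm if $s=2$) such that
\[
 F_s(G,L)^2=\|L^{1/2}GL^{1/2}\|_{s/2}=\Tr(GB),\qquad B=L^{1/2}QL^{1/2}.
\]
H\"older's inequality and \eqref{eq:blocks} give
$\|B\|_q\le\|L\|_s\le m^{1/q}$ and
\[
 \|A^{1/2}B^{1/2}\|_q=\|A^{1/2}L^{1/2}Q^{1/2}\|_q
 \le\|A^{1/2}L^{1/2}\|_2=1 .
\]
Put $t=m^{1/(2q)}$. The matrix $tA+B/t$ has the same nonzero eigenvalues as
\[
 \begin{pmatrix}tA&A^{1/2}B^{1/2}\\B^{1/2}A^{1/2}&B/t\end{pmatrix}.
\]
By \eqref{eq:mcc}, $\|tA+B/t\|_q^q\le2\sqrt m+2$. Therefore
\[
 2F_s(G,L)\le t+F_s(G,L)^2/t=\Tr\bigl(G(tA+B/t)\bigr)
 \le(2+2\sqrt m)^{1/q}\|G\|_s .
\]
Apply Lemma~\ref{lem:gram}.
\end{proof}

For $0<y<1$ let $\phi(y)=\arcosh c_{1/(1-y)}(m)$. Since
$\cosh2\theta=2\cosh^2\theta-1$, inequality \eqref{eq:double} says that
$2\phi(y)\le\phi(2y)$ for $y<\frac12$. Since $\arcosh c\le\log(2c)$,
Lemma~\ref{lem:base} gives $\phi(y)\le y\log(2+2\sqrt m)$ for
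$\frac12\le y<1$. Choose $k$ with $2^kz\in[\frac12,1)$. Then
\[
 \phi(z)\le2^{-k}\phi(2^kz)\le z\log(2+2\sqrt m).
\]

\subsection*{The lower bound in \eqref{eq:cosh}}
Consider the probability vector
$\gamma=(\lambda,\frac{1-\lambda}\nu,\dots,\frac{1-\lambda}\nu)$ of length
$m$, where $\frac12\le\lambda<1$. Put $x_i=\gamma_i^{1/p}$ and
$\ell=\log\frac{\nu\lambda}{1-\lambda}\ge0$. Then $\|x\|_p=1$, and H\"older's
inequality gives $\|x\|_r\ge\sum_ix_i\gamma_i^{2z}$. By
Lemma~\ref{lem:scalar},
\[
 K_p(m)^2\ge\sum_i\gamma_i^{1-z}\sum_i\gamma_i^{1+z}
 =1+4\lambda(1-\lambda)\sinh^2\frac{z\ell}2
 \ge\cosh^2\Bigl(z\ell\sqrt{\lambda(1-\lambda)}\Bigr).
\]
The last step uses $\theta\sinh u\ge\sinh(\theta u)$ for $0\le\theta\le1$ and
$u\ge0$. Choose $\lambda/(1-\lambda)=(m/\nu)^2$. Since $\log m\le\nu$,
\[
 2\sqrt{\lambda(1-\lambda)}=\Bigl(1+\frac1{2m\nu}\Bigr)^{-1},\qquad
 \ell\ge\log m+\frac1m\ge\Bigl(1+\frac1{m\nu}\Bigr)\log m .
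\]
Thus $\ell\sqrt{\lambda(1-\lambda)}\ge\log\sqrt m$. The strict inequality
$K_p(m)<c_p(m)$ is part of Theorem~\ref{thm:main}. This proves
\eqref{eq:cosh}.

\subsection*{Proof of \eqref{eq:uniform}}
Take $\lambda=\frac12$ above, and put $u=z\log\nu$ and $w=e^{-u}$. Computing
$\|x\|_1\|x\|_r$ exactly gives
\[
 K_p(m)^2\ge4^{z-1}\nu^z(1+w)(1+w^r)^{1/r}.
\]
The function $h(s)=s\log(1+w^{1/s})$ is convex for $s>0$, and
\[
 h'(1)=\log(1+w)+\frac{uw}{1+w}\le(1+u)e^{-u}.
\]
Since $u(1+u)\le e^u$, we get
\[
 h(1/r)=h(1-2z)\ge h(1)-2z\,h'(1)\ge\log(1+w)-\frac2{\log\nu}.
\]
Hence $K_p(m)\ge\frac12(2\sqrt\nu)^z(1+w)\,e^{-1/\log\nu}$. On the other hand,
\eqref{eq:cosh} gives $c_p(m)\le\frac12(2+2\sqrt m)^z(1+w)$. Dividing, and
using $z<\frac12$ and $\nu=(\sqrt m+1)(\sqrt m-1)$, we obtain
\eqref{eq:uniform}. \qed

\begin{thebibliography}{99}

\bibitem{BCL} K.~Ball, E.~A.~Carlen and E.~H.~Lieb,
\emph{Sharp uniform convexity and smoothness inequalities for trace norms},
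Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{vDH} W.~van Dam and P.~Hayden,
\emph{Universal entanglement transformations without communication},
Phys. Rev. A \textbf{67} (2003), 060302.

\bibitem{ETZ} C.~Elphick, Q.~Tang and S.~Zhang,
\emph{A spectral lower bound on chromatic numbers using $p$-energy},
European J. Combin. \textbf{132} (2026), 104252; arXiv:2504.01295.

\bibitem{Lee} E.-Y.~Lee, \emph{Rotfel'd type inequalities for norms},
Linear Algebra Appl. \textbf{433} (2010), 580--584.

\bibitem{Li} X.~Li,
\emph{Sharp concave-function transfer for Lee-type Schatten norm
inequalities}, arXiv:2608.25989.

\bibitem{McC} C.~A.~McCarthy, \emph{$c_p$},
Israel J. Math. \textbf{5} (1967), 249--271.

\bibitem{Qiu} H.~Qiu,
\emph{Sharp quasi-reverse Minkowski inequality for Schatten norms},
arXiv:2608.17565.

\bibitem{TZ} Q.~Tang and S.~Zhang,
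\emph{Generalizing Lee's conjecture on the sum of absolute values of
matrices}, arXiv:2510.16846.

\bibitem{ZLR} Z.~Zeng, H.~Liu and K.~Ratnavelu,
\emph{A counterexample to the Tang--Zhang Schatten norm conjecture and sharp
positive results}, arXiv:2608.15558.

\bibitem{Zhang} T.~Zhang,
\emph{Operator symmetric moduli and sharp triangle inequalities},
arXiv:2603.01046.

\end{thebibliography}

\end{document}
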